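\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Anti-Ramsey numbers for cancellative configurations\\ and projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study edge-colorings of the complete $3$-graph on $n$ vertices with no rainbow copy of $F_4\coloneqq\{abc,abd,bcd\}$.
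Chi and Yuan proved that the largest possible number $\ar(n,F_4)$ of colors is at most $(5/21+o(1))n^2$, and at least $(4/21+o(1))n^2$ when $n=2^s-1$.
We show that $\ar(n,F_4)/n^2$ converges to a limit $\lambda=0.1909015\ldots$, which we locate in an interval of length less than $10^{-8}$.
Moreover,
\[
\lambda=\frac16+\sum_{k\ge0}\frac{1}{7^{2^k}(7^{2^k}-1)}
\]
if and only if there is no projective plane of order $7^{2^k}-1$ for any $k\ge1$.
In particular, the prime power conjecture implies this formula.
We also answer a question of Chi and Yuan on rainbow cancellative colorings in all uniformities.
\end{abstract}

\section{Introduction}

How many colors can be placed on the edges of a complete hypergraph before a given configuration appears with all its edges colored differently?
This question goes back to Erd\H{o}s, Simonovits and S\'os \cite{ess}.
Let $K_n^{(p)}$ be the complete $p$-uniform hypergraph, or $p$-graph, on $n$ vertices.
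A subgraph of an edge-colored $K_n^{(p)}$ is {\it rainbow} if no two of its edges have the same color.
The {\it anti-Ramsey number} $\ar(n,\cF)$ of a family $\cF$ is the largest number of colors in an edge-coloring of $K_n^{(p)}$ with no rainbow member of $\cF$.

Let $\cF^{(p)}$ consist of the $p$-graphs with three edges $A,B,C$ such that the symmetric difference $A\triangle B$ lies in $C$.
A coloring with no rainbow member of $\cF^{(p)}$ is {\it rainbow cancellative}.
For $p=2$ these are the colorings without rainbow triangles, known as {\it Gallai colorings}, and $\ar(n,\cF^{(2)})=n-1$ by \cite{ess}.
Chi and Yuan \cite{cy} proved that $\ar(n,\cF^{(p)})=1+\floor{n/p}$ for $n>p\ge3$.
The family $\cF^{(3)}$ has two members,
\[
F_4\coloneqq\{abc,abd,bcd\}\qquad\text{and}\qquad F_5\coloneqq\{abc,abd,cde\},
\]
and they showed that for $n\ge5$ every rainbow $F_5$-free coloring is rainbow cancellative.

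This leaves $F_4$.
A coloring is rainbow $F_4$-free exactly when every four vertices span at most two colors, and such a coloring can have quadratically many colors.
The following bounds were known.

\begin{theorem}[Budden and Stiles \cite{bs}]\label{thm:bs}
If $n\ge5$, then $n-2\le\ar(n,F_4)\le\floor{(n-1)^2/4}-1$.
\end{theorem}

\begin{theorem}[Chi and Yuan \cite{cy}]\label{thm:cy}
If $n\ge4$, then $n^2/6-O(n)\le\ar(n,F_4)\le(5n^2-8n)/21$.
If $n=2^s-1$, then $\ar(n,F_4)\ge(4/21+o(1))n^2$.
\end{theorem}

Here $4/21=0.19047\ldots$ and $5/21=0.23809\ldots$.
Chi and Yuan \cite[Problem 6.2]{cy} asked whether $\ar(n,F_4)/n^2$ converges along $n=2^s-1$, and to what value.
Our main result gives convergence along all integers, determines seven decimals of the limit, and ties its exact value to the existence of projective planes.
Put
\[
\lambda_0\coloneqq\frac16+\sum_{k\ge0}\frac1{7^{2^k}(7^{2^k}-1)}
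=\frac16+\frac1{42}+\frac1{2352}+\frac1{5762400}+\cdots=0.190901534\ldots.
\]

\begin{theorem}\label{thm:main}
The limit $\lambda\coloneqq\lim_{n\to\infty}\ar(n,F_4)/n^2$ exists, $\ar(n,F_4)\le\lambda n(n-1)$ for all $n$, and
\[
0.190901534<\lambda_0\le\lambda<0.190901542.
\]
Furthermore, $\lambda=\lambda_0$ if and only if there is no projective plane of order $7^{2^k}-1$ for any $k\ge1$.
\end{theorem}

The orders $48,2400,\ldots$ in question are multiples of $6$.
Hence $\lambda=\lambda_0$ under the classical conjecture that every finite projective plane has prime power order.
We do not prove $\lambda=\lambda_0$ unconditionally.
By Theorem \ref{thm:main}, such a proof would exclude a plane of order $48$, which to our knowledge is an open problem.

The upper bound comes from an inequality that holds for every $n$.

\begin{definition}
A sequence $(q_j)_{j\ge0}$ is {\it admissible} if $(q_0,q_1,q_2,q_3)=(2,3,7,49)$ and, for every $j\ge3$, either $q_{j+1}=q_j^2-q_j+1$, or $q_{j+1}=q_j^2$ and there is no projective plane of order $q_j-1$.
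Given such a sequence, put
\[
w_j\coloneqq(q_j-1)\sum_{i>j}\frac1{q_i(q_i-1)},\qquad\text{and}\qquad w(n)\coloneqq w_j\quad\text{for }q_j\le n<q_{j+1}.
\]
\end{definition}

\begin{theorem}\label{thm:finite}
For every admissible sequence and every $n\ge2$,
\begin{equation}\label{eq:target}
\ar(n,F_4)\le w_0\,n(n-1)-n\,w(n).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:exact}
We have $\ar(49,F_4)=449$ and $\ar(2401,F_4)=1100051$.
\end{corollary}

The lower bound places triples in Fano planes, Fano planes in affine planes of order $7$, and so on.
The first two stages give the constant $4/21$ of \cite{cy}.
The whole tower of designs is due to Dukes \cite{dukes}, who used it to build large {\it $2$-laminar families}, in which any two sets with two common points are nested.
He also proved a nearby upper bound for these families, by decomposing them into their maximal members, and traced the gap to the nonexistence of a plane of order $6$.
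Our work lies in the upper bound for arbitrary colorings, whose color classes need not be nested in any sense.
Like Chi and Yuan, we use the fact that every link is a Gallai coloring.

Our second result concerns all uniformities.
Let $\cO^{(p)}$ consist of the members $\{A,B,C\}$ of $\cF^{(p)}$ with $A\triangle B\subseteq C\not\subseteq A\cup B$.
Chi and Yuan \cite[Problem 6.1]{cy} asked whether every rainbow $\cO^{(p)}$-free coloring is rainbow cancellative when $n\ge2p-1$.
This is true even for the subfamily $\cS^{(p)}\subseteq\cO^{(p)}$ defined by $|A\triangle B|=2$.

\begin{theorem}\label{thm:p}
If $p\ge3$ and $n\ge2p-1$, then every rainbow $\cS^{(p)}$-free edge-coloring of $K_n^{(p)}$ is rainbow cancellative.
Consequently, $\ar(n,\cS^{(p)})=\ar(n,\cO^{(p)})=1+\floor{n/p}$.
\end{theorem}

Section \ref{sec:lem} contains the definitions and three lemmas.
We prove Theorem \ref{thm:finite} in Section \ref{sec:finite}, deduce Theorem \ref{thm:main} and Corollary \ref{cor:exact} in Section \ref{sec:main}, and prove Theorem \ref{thm:p} in Section \ref{sec:p}.
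Section \ref{sec:end} closes with a problem.

\section{Definitions and Lemmas}\label{sec:lem}

Write $f(n)\coloneqq\ar(n,F_4)$, so that $f(2)=0$, $f(3)=1$ and $f(4)=2$.

We use Gallai's theorem \cite{gallai} (see also \cite{gs}): the vertices of a Gallai-colored complete graph of order at least two can be partitioned into at least two parts so that any two parts are joined in a single color and at most two colors occur between parts.
An {\it $\alpha$-clique} is a set of vertices all of whose pairs have color $\alpha$. Sets of size at most one are allowed.

\begin{lemma}\label{lem:gallai}
Let $X$ be the vertex set of a Gallai-colored complete graph, and let $\emptyset\ne Y\subseteq X$.
Put $\theta_\alpha=1/2$ if the color $\alpha$ occurs inside $Y$, and $\theta_\alpha=1$ otherwise.
Given an $\alpha$-clique $C_\alpha$ for each color $\alpha$, there are $\alpha$-cliques $R_\alpha$ with $C_\alpha\cap Y\subseteq R_\alpha\subseteq Y$ and $|R_\alpha|\le|C_\alpha|$ such that
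\[
\sum_\alpha\theta_\alpha\bigl(|C_\alpha|-|R_\alpha|\bigr)\le|X\setminus Y|.
\]
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being trivial.
Call $|C_\alpha|-|R_\alpha|$ the {\it loss} of $\alpha$, and take a partition from Gallai's theorem.

Suppose that some part $M$ has $|M|\ge2$ and $M\not\subseteq Y$.
Let $Y_M=M\cap Y$ if this set is nonempty, and otherwise let $Y_M$ consist of one vertex of $M$.
Induction for $Y_M\subseteq M$ and the cliques $C_\alpha\cap M$ gives cliques $R'_\alpha\subseteq Y_M$.
Each $(C_\alpha\setminus M)\cup R'_\alpha$ is an $\alpha$-clique in $X'\coloneqq(X\setminus M)\cup Y_M$.
Apply induction to these cliques and $Y\subseteq X'$.
In both applications the coefficient of $\alpha$ is at least $\theta_\alpha$, and $|M\setminus Y_M|+|X'\setminus Y|=|X\setminus Y|$.
Adding the two inequalities gives the result.

Otherwise all edges that meet $X\setminus Y$ use two colors $\alpha$ and $\beta$.
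For any other color $\gamma$, the clique $C_\gamma$ lies in $Y$ or is a single vertex, so $\gamma$ needs no loss.
Put $h=|X\setminus Y|$.
If both $\alpha$ and $\beta$ occur inside $Y$, or if one of $C_\alpha,C_\beta$ is empty, it suffices to intersect both cliques with $Y$.
So assume that both are nonempty and that $\alpha$ does not occur inside $Y$.
Let $R_\alpha=\{y\}$, where $y\in Y$ is chosen in $C_\alpha$ if possible, and let $R_\beta=C_\beta\cap Y$.
Since $|C_\alpha\cap C_\beta|\le1$, the two losses sum to at most $h+1$, with equality only if $y\in C_\alpha$ and the two cliques share a vertex $z\notin Y$.
In that case $y\notin C_\beta$.
For $x\in C_\beta\cap Y$, the triangle $xyz$ is not rainbow and $xy$ does not have color $\alpha$, so $xy$ has color $\beta$.
We may therefore add $y$ to $R_\beta$, which lowers the total loss to $h$.
\end{proof}

Call a rainbow $F_4$-free coloring of the triples of an $n$-set $V$ {\it extremal} if it has $f(n)$ colors.
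Let $V(\alpha)$ be the union of the triples of color $\alpha$, and say that $\alpha$ {\it covers} the pairs contained in these triples.
A color is {\it connected} if any two of its triples are linked by a sequence of its triples in which consecutive members share a pair.
A set $K\subseteq V$ with $|K|\ge2$ is a {\it module} if, for each $y\notin K$, all triples consisting of $y$ and two vertices of $K$ have the same color.

\begin{lemma}\label{lem:module}
In an extremal coloring the following statements hold.\\
(i) Every color is connected.\\
(ii) If $\alpha$ covers all pairs of $V(\alpha)$, then $V(\alpha)$ is a module.\\
(iii) Two modules with at least two common vertices are nested.
\end{lemma}

\begin{proof}
(i) Any two triples of a $4$-set share a pair. Hence splitting a color into its connected pieces creates no rainbow $F_4$.

(ii) If $abc$ has color $\alpha$ and $y\notin V(\alpha)$, then $aby$, $acy$ and $bcy$ have the same color. Now use (i).

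(iii) Replacing each color inside a module $K$ by a new copy creates no rainbow $F_4$.
By extremality, no color occurs both on a triple inside $K$ and on a triple not inside $K$.
Suppose that $K'$ is another module, $u,v\in K\cap K'$, $y\in K\setminus K'$ and $z\in K'\setminus K$.
Then $uvy$ and $uzy$ have the same color, a contradiction.
\end{proof}

The last lemma completes a projective plane from which few lines are missing.
Results of this kind are classical (see Dow \cite{dow}), and we include a proof of the case we need.

\begin{lemma}\label{lem:plane}
Let $q\ge7$ and $a=q^2-q+1$.
If an $a$-set has at least $a-3$ subsets of size $q$, any two of which share at most one point, then a projective plane of order $q-1$ exists.
\end{lemma}

\begin{proof}
Call the subsets blocks, and let their number be $a-k$, where $0\le k\le3$.
If $k=0$, every pair is covered and we have a plane.
It suffices to add a block when $k\ge1$.

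Let $q-d(x)$ be the number of blocks through $x$, and call $x$ {\it full} if $d(x)=0$.
Then $d(x)\ge0$ and $\sum_xd(x)=kq\le3q$.
Exactly $(q-1)d(x)$ other points share no block with $x$, and none of them is full.
Since $2(q-1)>3q/2$, some point $z$ has $d(z)=1$.

A block through a full point $x$ meets every block $T$: if $x\notin T$, the $q$ blocks joining $x$ to $T$ are all the blocks through $x$.
At most three blocks have no full point, because four blocks cover at least $4q-6>3q$ points.
A block with no full point would thus meet at least $a-6$ other blocks, but it meets at most $q(q-2)<a-6$.
Hence any two blocks meet.

Let $S$ consist of $z$ and the $q-1$ points that share no block with $z$.
A block missing $z$ meets the $q-1$ blocks through $z$ in distinct points, so it has exactly one point in $S$.
A block through $z$ meets $S$ only in $z$.
Thus $S$ can be added.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

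We use induction on $n$.
The maximal modules of an extremal coloring form a linear space, and the induction hypothesis leaves some spare weight on each of its lines.
We distribute this weight among the remaining colors and show that, with at most one exception, each of them receives at least $1$.

\subsection{Lines and weights}

Put $r_j\coloneqq(q_{j+1}-1)/(q_j-1)\in\{q_j,q_j+1\}$ and $\Delta_j\coloneqq w_{j-1}-w_j$.
Since there is no projective plane of order $6$ \cite{br}, the equality $r_j=q_j+1$ always implies that there is no plane of order $q_j-1$.
The definition of $w_j$ gives
\begin{equation}\label{eq:rec}
r_jq_{j+1}w_j=1+q_{j+1}w_{j+1}.
\end{equation}
For every admissible sequence,
\[
w_0=0.19090\ldots,\quad w_1=0.04846\ldots,\quad w_2=0.00255\ldots,\quad\Delta_1=0.14243\ldots,\quad\Delta_2=0.04591\ldots.
\]
For $j\ge2$ put $\eps_j\coloneqq1/(q_j^2+2q_j+3)$. Then
\begin{equation}\label{eq:num}
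2w_j\le\eps_j\le(q_j-1)w_j,\qquad\Delta_j\ge3\eps_j,\qquad\Delta_j\ge2(q_j-1)w_j.
\end{equation}
For $j=2$ this follows from the values above.
For $j\ge3$ and $q=q_j\ge49$, it follows from
\[
\frac1{q^2(q+1)}<w_j<\frac2{q\,q_{j+1}}<\frac5{2q^3}\qquad\text{and}\qquad w_{j-1}>\frac{q_{j-1}-1}{q(q-1)}>\frac6{q^2}.
\]
In particular, $w_j$ decreases to $0$.

For $n=2,\ldots,7$, the right side of \eqref{eq:target} is at least $0,1,2,3,5,8$, respectively.
These cases are trivial or follow from Theorem \ref{thm:bs}.
Let $n\ge8$.
Among the extremal colorings on an $n$-set $V$, fix one with as many colors as possible that are used exactly once.

The maximal modules different from $V$ are called {\it lines}.
Every pair is a module, so by Lemma \ref{lem:module}(iii) any two vertices lie on exactly one line.
A color is {\it outer} if it occurs inside no line.
If $c_{\rm out}$ is the number of outer colors, the induction hypothesis gives
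\begin{equation}\label{eq:ind}
f(n)\le w_0\,n(n-1)-\sum_L|L|\,w(|L|)+c_{\rm out},
\end{equation}
where the sum is over all lines.

Let $L,L'$ be distinct lines through $u$.
All triples $uxy$ with $x\in L\setminus\{u\}$ and $y\in L'\setminus\{u\}$ have the same color $\alpha$, which is outer by the proof of Lemma \ref{lem:module}(iii).
We say that $L$ and $L'$ are {\it $\alpha$-joined}.
This defines a Gallai-colored complete graph $G_u$ on the lines through $u$.
A vertex $x\notin L$ is an {\it $\alpha$-apex} of $L$ if the triples formed by $x$ and two points of $L$ have color $\alpha$.
We say that $\alpha$ {\it meets} $L$ if $L$ has an $\alpha$-apex.
The following facts are used throughout.
\begin{itemize}
\item[(P1)] If $x$ is an $\alpha$-apex of $L$, the $|L|$ lines from $x$ to $L$ form an $\alpha$-clique of $G_x$.
Two lines $L,L'$ through $u$ are $\alpha$-joined if and only if one, equivalently every, point of $L'\setminus\{u\}$ is an $\alpha$-apex of $L$.
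\item[(P2)] Let $P$ be the union of an $\alpha$-clique of $G_u$ of size at least two.
Then $\alpha$ covers all pairs of $P$, and $u$ is an $\alpha$-apex of every line that misses $u$ and has two points in $P$.
\item[(P3)] If an outer color $\alpha$ covers all pairs of $V(\alpha)$, then $V(\alpha)=V$.
\end{itemize}
The first two are immediate, and the third follows from Lemma \ref{lem:module}(ii).

\subsection{Distributing the weight}

A line is {\it $i$-long} if it has at least $q_i$ points, and {\it $i$-short} otherwise.
Fix an outer color $\alpha$ and $u\in V(\alpha)$. We usually omit $\alpha$ from the notation.
Let $\omega(u)\ge2$ be the largest size of an $\alpha$-clique of $G_u$.
Let $b_i(u)$ be the largest size of an $\alpha$-clique of $i$-long lines, with $b_i(u)=1$ if $u$ lies on no $i$-long line.

The {\it $i$-defect} of an $\alpha$-clique $C$ of $G_u$ is $|C|-|R|$, where $R$ is a largest $\alpha$-clique of $i$-long lines that contains the $i$-long members of $C$.
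Put $\delta_i(u)=\omega(u)-1$ if $b_i(u)=1$, and otherwise let $\delta_i(u)$ be half the largest $i$-defect.
In both cases
\begin{equation}\label{eq:delta}
2\delta_i(u)\ge\omega(u)-b_i(u).
\end{equation}

The color $\alpha$ is {\it $i$-isolated} at $u$ if no edge of color $\alpha$ in $G_u$ is incident with an $i$-long line.
An {\it $i$-hub} of $\alpha$ at $u$ is a component of the graph of color $\alpha$ in $G_u$ that contains an $\alpha$-clique of $q_i$ $i$-long lines and has at most $2q_i-2$ $i$-long lines in total.
Put $\eta_i(u)=1$ if some $i$-hub of $\alpha$ at $u$ contains an $i$-short line, and $\eta_i(u)=0$ otherwise.
For $i\ge1$ define
\[
\sigma_i(u)\coloneqq
\begin{cases}
\delta_i(u)&\text{if $i=1$ or $\alpha$ is $i$-isolated at $u$,}\\
\bigl(2\delta_i(u)+\eta_i(u)\bigr)/3&\text{otherwise.}
\end{cases}
\]
Finally, put
\[
\val(u)\coloneqq\sum_{i\ge1}\Delta_i\sigma_i(u)\qquad\text{and}\qquad\val(\alpha)\coloneqq\sum_{u\in V(\alpha)}\val(u).
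\]

\begin{claim}\label{clm:budget}
If $\ell$ is the largest size of a line, then
\begin{equation}\label{eq:budget}
f(n)\le w_0\,n(n-1)-n\,w(\ell)+\sum_{\alpha\text{ outer}}\bigl(1-\val(\alpha)\bigr).
\end{equation}
\end{claim}

\begin{proof}
Fix $u$ and $i$, and let $h$ be the number of $i$-short lines through $u$.
The sums below run over the colors of $G_u$.
If $u$ lies on no $i$-long line, Lemma \ref{lem:gallai} with $|Y|=1$ gives $\sum\sigma_i(u)\le h-1$.
Otherwise we show that $\sum\sigma_i(u)\le h$.
Lemma \ref{lem:gallai}, with $Y$ the set of $i$-long lines, gives
\begin{equation}\label{eq:I}
\sum\delta_i(u)\le h,
\end{equation}
which settles the case $i=1$. Let $i\ge2$.

In a Gallai coloring, a vertex outside a monochromatic component is joined to all of it in one color.
Hence two monochromatic components that intersect are nested.
Cliques of different colors share at most one vertex, so the larger of two nested $i$-hubs would contain at least $2q_i-1$ $i$-long lines.
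Therefore the $i$-hubs at $u$ are pairwise disjoint.

Form $Y'$ by choosing one $i$-short line from each $i$-hub that has one.
A color joining two members of $Y'$ joins each of them to the whole hub of the other, so it is not $i$-isolated.
Applying Lemma \ref{lem:gallai} to the $i$-short lines and the subset $Y'$ yields
\begin{equation}\label{eq:II}
\sum_{\text{$i$-isolated}}\delta_i(u)+\sum\eta_i(u)\le h.
\end{equation}
(If $Y'$ is empty, this follows from \eqref{eq:I}.)
Two thirds of \eqref{eq:I} plus one third of \eqref{eq:II} gives $\sum\sigma_i(u)\le h$.

The sum of $\Delta_i$ over those $i$ for which a line $L$ is $i$-short equals $w(|L|)$.
Multiplying our bounds by $\Delta_i$ and summing over $i$ and $u$, we obtain $\sum_\alpha\val(\alpha)\le\sum_L|L|w(|L|)-nw(\ell)$.
Now apply \eqref{eq:ind}.
\end{proof}

Call an outer color {\it poor} if $\val(\alpha)<1$.
The {\it level} of $\alpha$ is the largest $j\ge0$ such that $b_j(u)\ge2$ for some $u$.
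Directly from the definitions, for $i\ge1$,
\begin{equation}\label{eq:val}
b_{i+1}(u)=1\quad\Longrightarrow\quad\val(u)\ge\tfrac23w_i\bigl(\omega(u)-1\bigr)+\Delta_i\sigma_i(u).
\end{equation}
The factor $\frac23$ may be omitted if $\alpha$ meets no $(i+1)$-long line.

\begin{claim}\label{clm:center}
If $\alpha$ is poor of level $j\ge1$ and $b_j(u)\ge2$, then $\omega(u)\ge q_j$.
\end{claim}

\begin{proof}
Put $q=q_j$ and suppose that $\omega(u)<q$, so that $u$ is an apex of no $j$-long line.
Let $L,L'$ be $\alpha$-joined $j$-long lines through $u$, and let $x\in L\setminus\{u\}$.
By (P1), $L$ is $\alpha$-joined to no $j$-long line through $x$.
The lines from $x$ to $L'$ form an $\alpha$-clique containing $L$.
Hence $\omega(x)\ge q$ and $2\delta_j(x)\ge q-1$.
The same holds on $L'\setminus\{u\}$, so there are at least $2(q-1)$ such vertices.

If $j\ge2$, then \eqref{eq:num} gives $\val(\alpha)\ge2(q-1)^2\eps_j>1$.
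If $j=1$ and $\alpha$ meets no $2$-long line, then $\val(\alpha)\ge9w_1+4\Delta_1>1$.
If $j=1$ and $\alpha$ meets a $2$-long line, then $|V(\alpha)|\ge8$, some vertex has $\omega\ge7$, and three others have $\omega\ge3$.
In this case $\val(\alpha)\ge\frac23\cdot16w_1+4\Delta_1>1$.
\end{proof}

\begin{claim}\label{clm:meet}
A poor color of level $j$ meets no line of size at least $\max\{q_{j+1},7\}$.
\end{claim}

\begin{proof}
Let $x$ be an apex of such a line $L$.
If $j=0$, every vertex of $V(\alpha)$ has $\sigma_1\ge1$, so $\val(\alpha)\ge8\Delta_1>1$.

Let $j\ge1$, and put $q=q_j$, $Q=q_{j+1}$, $r=r_j$ and $e=\frac23(q-1)w_j$.
We have $\Delta_j\sigma_j(u)\ge2e\delta_j(u)$, by \eqref{eq:num} if $j\ge2$ and by $\Delta_1\ge\frac83w_1$ if $j=1$.
By Claim \ref{clm:center}, each $u\in V(\alpha)$ has $\omega(u)\ge q$ or $b_j(u)=1$.
Hence $\val(u)\ge e$ by \eqref{eq:val}.

Put $t=b_j(x)$.
If $t\ge2$, then $\val(x)\ge(r+Q-t)e$ by \eqref{eq:delta} and \eqref{eq:val}.
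Also $|V(\alpha)|\ge Q+1+t$, since every $j$-long line through $x$ has a point outside $L\cup\{x\}$.
If $t=1$, then $\val(x)\ge(r+2Q-2)e$ and $|V(\alpha)|\ge Q+1$.
In both cases $\val(\alpha)\ge(2Q+r)e$.
For $j=1$ this equals $\frac{68}3w_1>1$.
For $j\ge2$ it exceeds $\frac43\cdot\frac{q-1}{q+1}\ge1$, by \eqref{eq:rec}.
\end{proof}

\subsection{Poor colors of level at most one}

\begin{claim}\label{clm:zero}
No poor color has level $0$.
\end{claim}

\begin{proof}
Let $\alpha$ be such a color.
By Claim \ref{clm:meet}, $\val(u)=w_0(\omega(u)-1)$ for all $u\in V(\alpha)$.
Since $6w_0>1$, we get $\sum_u(\omega(u)-1)\le5$, and so $|V(\alpha)|\le5$.
By (P3), $\alpha$ is used at least twice.
If a $4$-set contained three triples of color $\alpha$, their common vertex would have $\omega\ge3$.
This would force $|V(\alpha)|=4$, contrary to (P3).

Choose a $5$-set $S\supseteq V(\alpha)$, and give each pair of $S$ the color of the complementary triple.
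The $4$-sets of $S$ span at most two colors each exactly when every vertex of this colored $K_5$ sees at most two colors.
The pairs of color $\alpha$ form a connected graph $\Gamma$ of maximum degree at most two.
Each vertex $x$ of $\Gamma$ sees exactly one other color $\varphi(x)$, on at least two pairs.
Vertices with different values of $\varphi$ are adjacent in $\Gamma$.
If $\varphi$ took three values, then $\Gamma$ would be a triangle and a fourth vertex would see three colors.
Hence $\Gamma$ has an edge $xy$ such that every value of $\varphi$ is $\varphi(x)$ or $\varphi(y)$.

Keep the color $\alpha$ on $xy$, recolor the other edges of $\Gamma$ at $y$ with $\varphi(y)$, and recolor the rest of $\Gamma$ with $\varphi(x)$.
Every vertex of $S$ still sees at most two colors.
A $4$-set that is not inside $S$ and contains a recolored triple has its fourth vertex outside $V(\alpha)$, so its other three triples have one color.
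We obtain an extremal coloring with more colors used exactly once, a contradiction.
\end{proof}

\begin{claim}\label{clm:one}
If $\alpha$ is poor of level $1$, then $n\le10$, $\val(\alpha)\ge2n/21$, and $b_1(u)\ge3$ for more than $n/2$ vertices $u$.
\end{claim}

\begin{proof}
Write $b=b_1$, $m=|V(\alpha)|$ and $U=\{u\in V(\alpha):b(u)\ge3\}$, and call a line long if it is $1$-long.
If $b(u)\ge2$, let $P_u$ be the union of a largest $\alpha$-clique of long lines through $u$.
Then $|P_u|\ge2b(u)+1$, and all points of $P_u$ have $\omega\ge3$ by (P1) and Claim \ref{clm:center}.
By Claim \ref{clm:meet}, $\val(u)=w_1(\omega(u)-1)+\Delta_1\delta_1(u)$.
As $w_0>4/21$ and $w_1>1/21$, this gives
\[
21\val(u)\ge
\begin{cases}
4(\omega(u)-1)&\text{if }b(u)=1,\\
7/2&\text{if }b(u)=2,\\
2&\text{if }b(u)\ge3,\\
9/2&\text{if }\omega(u)>b(u)\ge3.
\end{cases}
\]
Hence $2m+\frac32(m-|U|)<21$.
If $U=\emptyset$, then $m\le5$.
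So if $m\le7$, then $V(\alpha)=P_u$ for some $u$, contrary to (P2) and (P3).
Therefore $m$ is $8$, $9$ or $10$, and $m-|U|$ is at most $3$, $1$ or $0$, respectively.
By (P3), it remains to prove that $\alpha$ covers all pairs of $V(\alpha)$.

Suppose first that $\omega(y)=2$ for some $y$, and let $yuv$ have color $\alpha$.
Then $\{u,v\}$ is a line, and $y$ lies in no $P_z$.
In particular, $y\notin U$ and $m\le9$.
If $m=8$, then for each $z\in U$ the set $P_z=V(\alpha)\setminus\{y\}$ is a union of three lines of size $3$.
Thus $u,v\notin U$, and the lines from $u$ to $U$ split the five vertices of $U$ into pairs, which is impossible.
If $m=9$, then $P_u=U\setminus\{v\}$ and $P_v=U\setminus\{u\}$.
By (P2), $v$ is an apex of each of the three lines forming $P_u$.
Hence $\omega(u)>b(u)$ and $21\val(\alpha)\ge14+4+9/2$, a contradiction.
So $\omega\ge3$ on $V(\alpha)$.
It follows that $b\ge2$ on $V(\alpha)$, since otherwise $21\val(\alpha)\ge14+8$.

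Now suppose that $\alpha$ does not cover a pair $xy$ of $V(\alpha)$.
By (P2), each line forming $P_x$ has at most one point in $P_y$, and conversely.
Hence
\[
|P_x\cap P_y|\le\min\{b(x),b(y)\}\qquad\text{and}\qquad m\ge2b(x)+2b(y)+2-|P_x\cap P_y|.
\]
This gives $m\ge11$ if $x,y\in U$, and $m\ge10$ if exactly one of them lies in $U$.
Both are impossible.
Thus $x,y\notin U$, so $m=8$ and $|P_x\cap P_y|=2$.
If some $z\in P_x\cap P_y$ were in $U$, then $P_z$ would contain every long line through $z$ inside $V(\alpha)$, because $|P_z|\ge m-1$.
It would then contain both $x$ and $y$, contrary to (P2).
Hence $m-|U|\ge4$, a contradiction.
\end{proof}

\subsection{Poor colors of higher level}

We show that a poor color of level at least two spans a structure close to a plane on the whole of $V$.

\begin{claim}\label{clm:high}
If $\alpha$ is poor of level $j\ge2$, then $\alpha$ covers all pairs of $V$, $n\ge q_{j+1}$, and $\val(\alpha)\ge(r_j-1)q_{j+1}w_j$.
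Moreover, $\alpha$ is the only color of $G_u$ for some $u$.
\end{claim}

\begin{proof}
Write $q,Q,r,w,\eps,b$ for $q_j,q_{j+1},r_j,w_j,\eps_j,b_j$, and call a line long if it is $j$-long.
Put $a=q^2-q+1$, $m=|V(\alpha)|$, $U=\{u\in V(\alpha):b(u)\ge q\}$ and $g(u)=2\delta_j(u)+\eta_j(u)$.
The integer $g(u)$ is at least $\omega(u)-b(u)$, and at least $2(\omega(u)-1)$ if $b(u)=1$.
By Claim \ref{clm:meet}, \eqref{eq:num} and \eqref{eq:val},
\begin{equation}\label{eq:high}
\val(u)\ge w\bigl(\omega(u)-1\bigr)+\eps g(u).
\end{equation}
Define the {\it cost} $\kappa(u)$ to be $1+g(u)$ if $\omega(u)\ge q$, and $g(u)$ otherwise.
Then $\val(u)\ge\eps\kappa(u)$.
Since $\alpha$ is poor,
\begin{equation}\label{eq:cost}
\sum_{u\in V(\alpha)}\kappa(u)\le q^2+2q+2=a+3q+1.
\end{equation}
Vertices of $U$ have cost at least $1$.
By Claim \ref{clm:center}, the other vertices of $V(\alpha)$ have cost at least $2$.

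\step{Step 1: the set $U$.}
Let $k\ge2$ be the maximum of $b$, and suppose that $k<q$.
A clique of $k$ long lines contains at least $k(q-1)$ apexes of long lines, each of cost at least $1+q-k$.
Their total cost is at least $2(q-1)^2$, contrary to \eqref{eq:cost}.
Hence $U\ne\emptyset$, and $m=a+s$ with $s\ge0$.

For $u\in U$, fix an $\alpha$-clique of $q$ long lines through $u$.
Let $P_u$ be its union, and let $N_u$ be the component of color $\alpha$ in $G_u$ that contains it.
The number of long lines in $N_u$ is at most $\floor{(m-1)/(q-1)}\le q+3\le2q-2$, so $N_u$ is a $j$-hub.
Call $u\in U$ {\it pure} if all lines of $N_u$ are long.
All other vertices of $V(\alpha)$ are {\it impure}. They have $g\ge1$ and cost at least $2$.
If $I$ is their number, then \eqref{eq:cost} gives
\begin{equation}\label{eq:sI}
s+I\le3q+1.
\end{equation}
In particular, there are at least $q^2-4q+2s$ pure vertices.
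We also have
\begin{equation}\label{eq:UU}
\text{for distinct $u,z\in U$, the line through $u$ and $z$ belongs to $N_u$.}
\end{equation}
Indeed, otherwise $z$ neither lies on nor is an apex of any of the $q$ lines forming $P_u$.
Then (P2) gives $|P_u\cap P_z|\le q$, and so $m\ge2a-q>a+3q+1$.

\step{Step 2: almost every pure vertex has a complete hub.}
Call a pure vertex $u$ {\it good} if $N_u$ is an $\alpha$-clique, and {\it bad} otherwise.
Let $u$ be bad.
Extending its fixed clique to a maximal one, we find $L,L'\in N_u$ that are not $\alpha$-joined, where $L$ lies in an $\alpha$-clique of $q$ long lines.
Let $Z$ be the set of vertices in $V(\alpha)\setminus L$ that are not apexes of $L$.
Then $L'\setminus\{u\}\subseteq Z$ and $|Z|\le m-q-(q-1)^2=s$.
Put $t=\floor{(s-1)/(q-2)}$. By \eqref{eq:sI},
\[
1\le t\le4\qquad\text{and}\qquad I\le3q-t(q-2).
\]

Call a long line inside $V(\alpha)$ {\it sparse} if it has at most $t$ pure points.
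We show that $L$ or $L'$ is sparse.
If $L'$ is not, it has a pure point $y\ne u$.
By \eqref{eq:UU}, the lines from $y$ to the pure points of $L$ are long and lie in $V(\alpha)$.
By (P1), their points outside $L$ belong to $Z$.
Each contributes at least $q-2$ points to $Z\setminus\{y\}$, so there are at most $t$ of them, and $L$ is sparse.

Any $k$ sparse lines contain at least $k(q-t)-\binom k2$ impure points.
Since $q\ge7$, the bound on $I$ allows at most $3,2,1,0$ sparse lines for $t=1,2,3,4$, respectively.
Consequently, there are at most four bad vertices.
For each bad vertex $u$, some line of $N_u$ has at least $q-3\ge4$ impure points.

\step{Step 3: the core.}
By Steps 1 and 2 there is a good vertex $u_0$.
Let $P$ be the union of $N_{u_0}$, and put $O=V(\alpha)\setminus P$.
Then $|P|\ge a$, $\omega\ge q$ on $P$, and $U\subseteq P$ by \eqref{eq:UU}.
By (P1) and (P2), every line with two points in $P$ is contained in $P$.
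By \eqref{eq:cost}, the total cost of $O$ is at most $3q+1$.

Suppose that the maximum $k$ of $b$ on $O$ is at least $2$. Note that $k<q$.
A clique of $k$ long lines through a vertex of $O$ contains at least $k(q-2)$ further points of $O$, each of cost at least $1+q-k$.
Their total cost is at least $2(q-1)(q-2)>3q+1$, a contradiction.
Thus $b=1$ on $O$.
A vertex of $O$ with $\omega\ge q$ therefore has cost at least $2q-1$, and there is at most one such vertex.
A long line that is $\alpha$-joined to a long line has at least $q-1$ points with $\omega\ge q$, so
\begin{equation}\label{eq:inP}
\text{every long line that is $\alpha$-joined to a long line lies in $P$.}
\end{equation}
In particular, the union of $N_u$ lies in $P$ for every pure $u$.
By symmetry, it equals $P$ for every good $u$.

\step{Step 4: $|P|\ge Q$ and $\sum_{u\in P}\val(u)\ge(r-1)Qw$.}
If $r=q$, then $Q=a$ and this follows from \eqref{eq:high}.
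Let $r=q+1$, so that $Q=q^2$ and there is no plane of order $q-1$.

Suppose that $|P|=a$.
Then $N_{u_0}$ consists of $q$ lines of size $q$, so every long line in $P$ has size exactly $q$.
Let $\deg(x)$ be the number of long lines in $P$ through $x\in P$.
By \eqref{eq:inP}, $b(x)\le\max\{1,\deg(x)\}$, and hence $g(x)\ge q-\deg(x)$.
Now \eqref{eq:cost} gives $\sum_{x\in P}(q-\deg(x))\le3q+1$.
Thus $P$ contains at least $a-3$ long lines, contrary to Lemma \ref{lem:plane}.
Hence $|P|>a$.

We next find $P'\subseteq P$ with $|P'|\ge q^2$ such that all vertices of $P\setminus P'$ are good and all good vertices of $P'$ have $\omega\ge q+1$.
If $|N_u|\ge q+1$ for every good $u$, take $P'=P$.
Otherwise let $u$ be good with $|N_u|=q$.
Since $|P|>a$, some $L\in N_u$ has more than $q$ points.
Each line of $N_u$ has at most $q+s<q^2-4q+2s$ points, so none contains all pure vertices.
Choose a pure $x\notin L$, and let $L_x\in N_u$ be the line through $x$.

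The lines from $x$ to $L$ form an $\alpha$-clique containing $L_x$, so they are all long by \eqref{eq:UU}.
At least $q$ of them miss $u$.
Each of these lies in $P$ and has at least $q$ points, so it meets all $q$ lines of $N_u$.
Hence every line of $N_u$ other than $L_x$ has more than $q$ points.
Repeating the argument with a pure vertex outside $L_x$ shows that $|L_x|>q$ as well.
Thus $|P|\ge q^2+1$ and $\omega\ge q+1$ on $P\setminus\{u\}$, and we take $P'=P\setminus\{u\}$.

By \eqref{eq:high} and $\eps\ge2w$, the good, bad and impure vertices of $P'$ have value at least $qw$, $(q-1)w$ and $(q+1)w$, respectively.
By Step 2 and \eqref{eq:inP}, $P'$ has at least as many impure vertices as bad ones.
Its total value is therefore at least $q^3w=(r-1)Qw$.

\step{Step 5: $O$ is empty.}
By \eqref{eq:rec} and Step 4, the total value of $P$ exceeds $1-1/r\ge7/8$.
It suffices to show that a nonempty $O$ has total value at least $1/8$.
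Let $i$ be the largest index such that $b_i(z)\ge2$ for some $z\in O$.
Recall that a line through a vertex of $O$ has at most one point in $P$.

If $i=0$, then $\val(z)\ge\Delta_1>1/8$.
If $i=1$, two $\alpha$-joined $1$-long lines through $z$ give two further vertices of $O$ with $\omega\ge3$.
By \eqref{eq:val}, these three vertices have total value at least $\frac{10}3w_1>1/8$.
If $i\ge2$, let $k$ be the smaller of $q_i$ and the maximum of $b_i$ on $O$.
At least $k(q_i-2)$ vertices of $O$ are apexes of $i$-long lines.
By \eqref{eq:num}, \eqref{eq:delta} and \eqref{eq:val}, each has value at least $\frac23(1+q_i-k)\eps_i$.
Their total value is at least $\frac23q_i(q_i-2)\eps_i>1/8$.

\medskip
Thus $V(\alpha)=P$.
By (P2) and (P3), $P=V$ and $\alpha$ covers all its pairs.
Finally, $N_{u_0}$ is an $\alpha$-clique consisting of all lines through $u_0$.
\end{proof}

\subsection{Completing the induction}

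If no color is poor, then \eqref{eq:target} follows from \eqref{eq:budget}, since $w(\ell)\ge w(n)$.

Suppose that some poor color has level $1$.
Then $n\le10$ by Claim \ref{clm:one}, so all poor colors have level $1$ by Claims \ref{clm:zero} and \ref{clm:high}.
Two of them would both have $b_1\ge3$ at some vertex.
That vertex would lie on five $1$-long lines, which requires $n\ge11$.
So there is exactly one poor color, and \eqref{eq:budget} gives
\[
f(n)\le w_0\,n(n-1)+1-2n/21.
\]
For $n=8,9,10$, the integer $f(n)$ is therefore at most $10,13,17$, respectively.
The right side of \eqref{eq:target} exceeds $10.6$, $13.7$ and $17.1$ in these cases.

Finally, suppose that a poor color $\alpha$ has level $j\ge2$, and put $Q=q_{j+1}$.
Then $n\ge Q\ge49$, so Claim \ref{clm:high} applies to every poor color.
Each poor color thus occurs in every $G_u$, whereas some $G_u$ has only the color $\alpha$.
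Hence $\alpha$ is the only poor color.
It covers every pair, so it meets every line, and Claim \ref{clm:meet} gives $\ell<Q$.
By \eqref{eq:budget}, Claim \ref{clm:high} and \eqref{eq:rec},
\begin{align*}
f(n)-w_0\,n(n-1)&\le-nw_j+1-(r_j-1)Qw_j\\
&=-(n-Q)w_j-Qw_{j+1}\le-nw_{j+1}\le-n\,w(n).
\end{align*}
This proves Theorem \ref{thm:finite}.\qed

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:exact}}\label{sec:main}

\subsection{Construction of the lower bound}

We adapt the nesting construction of Dukes \cite{dukes} to colorings.
A {\it Steiner system} $S(2,k,v)$ is a family of $k$-subsets of a $v$-set, called blocks, covering each pair exactly once.
Suppose that one exists with $v>k\ge3$.
Color each block extremally with its own set of colors, and give all remaining triples one new color.
A $4$-set that is not inside a block has at most one triple inside a block, so there is no rainbow $F_4$.
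With $\rho(n)\coloneqq f(n)/(n(n-1))$, this gives
\begin{equation}\label{eq:nest}
\rho(v)\ge\rho(k)+\frac1{v(v-1)}.
\end{equation}

By Wilson's theorem \cite{wilson}, an $S(2,k,v)$ exists for all sufficiently large $v\equiv1\pmod{k(k-1)}$.
The function $f$ is nondecreasing, since all triples through a new vertex may be given one new color.
Hence $\liminf\rho(n)\ge\rho(k)$ for every $k$.
As $\rho$ is bounded, it converges to $\lambda=\sup_k\rho(k)$.

Start from $\rho(3)=1/6$.
Apply \eqref{eq:nest} to the Fano plane $S(2,3,7)$, and then to the affine planes $S(2,q,q^2)$ for $q=7,49,2401,\ldots$.
We obtain
\begin{equation}\label{eq:lower}
\rho\bigl(7^{2^k}\bigr)\ge\frac16+\sum_{i=0}^k\frac1{7^{2^i}(7^{2^i}-1)}.
\end{equation}
Thus $\lambda\ge\lambda_0$, $f(49)\ge449$ and $f(2401)\ge1100051$.

Suppose that a projective plane of order $q-1$ exists, where $q=7^{2^k}$.
It is an $S(2,q,v)$ with $v=q^2-q+1$ and $v(v-1)<q^3(q-1)$.
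By \eqref{eq:nest} and \eqref{eq:lower},
\[
\lambda-\lambda_0>\frac1{q^3(q-1)}-\frac1{q^2(q^2-1)}-\frac2{q^4(q^4-1)}=\frac1{q^3(q^2-1)}-\frac2{q^4(q^4-1)}>0.
\]

\subsection{Proof of the upper bound}

The sequence $2,3,7,49,2353,\ldots$ with $q_{j+1}=q_j^2-q_j+1$ for all $j\ge3$ is admissible.
Theorem \ref{thm:finite} therefore gives
\[
\lambda\le\frac16+\frac1{42}+\frac1{2352}+\frac1{2353\cdot2352}+\cdots<0.190901542.
\]
In particular, $f(49)<450$ and $f(2401)<1100052$, which proves Corollary \ref{cor:exact}.
If there is no projective plane of order $7^{2^k}-1$ for any $k\ge1$, then $2,3,7,7^2,7^4,\ldots$ is admissible.
For this sequence $w_0=\lambda_0$, and hence $\lambda\le\lambda_0$.\qed

\section{Proof of Theorem \ref{thm:p}}\label{sec:p}

Since $\cS^{(3)}=\{F_5\}$, the case $p=3$ is \cite[Theorem 1.3]{cy}.
Let $p\ge4$, and fix a rainbow $\cS^{(p)}$-free coloring.
For distinct colors $\alpha,\beta$, call $\{x,y\}$ an {\it $\alpha\beta$-pair} if there is a $(p-1)$-set $X$ such that $X\cup\{x\}$ and $X\cup\{y\}$ are edges with colors $\alpha$ and $\beta$, in some order.

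\begin{claim}\label{clm:pair}
Every edge containing an $\alpha\beta$-pair has color $\alpha$ or $\beta$.
\end{claim}

\begin{proof}
Take $X,x,y$ as above and put $S=X\cup\{x,y\}$.
An edge of a third color containing $x$ and $y$ must lie in $S$, so it equals $S\setminus\{z\}$ for some $z\in X$.
Choose an edge $E$ containing $x,y,z$ and a vertex outside $S$.
Two of the edges $S\setminus\{x\}$, $S\setminus\{y\}$, $S\setminus\{z\}$ differ from $E$ in color.
Together with $E$ they form a rainbow member of $\cS^{(p)}$.
\end{proof}

Let $\Gamma$ be the graph on the colors in which $\alpha\beta$ is an edge if an $\alpha\beta$-pair exists.
It is connected, because any two $p$-sets are linked by single exchanges.
It has no two disjoint edges, by Claim \ref{clm:pair} and $p\ge4$.
Hence $\Gamma$ is a triangle or a star, possibly with a single vertex.

\begin{claim}
The graph $\Gamma$ is not a triangle.
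\end{claim}

\begin{proof}
Suppose that it is.
By Claim \ref{clm:pair}, no set of at most $p$ vertices contains pairs of all three types.
So if $X$ witnesses an $\alpha\beta$-pair, every edge containing $X$ has color $\alpha$ or $\beta$.
The $\alpha\beta$-pairs therefore include a complete bipartite graph on $n-p+1$ vertices, with both sides nonempty.
Let $B_1,B_2,B_3$ be such graphs for the three types.
The sizes of the pairwise intersections of their vertex sets sum to at least $3(n-p+1)-n\ge5$.
We may thus assume that $B_1$ and $B_2$ share two vertices $v,v'$.

An edge of $B_1$ at $v$, an edge of $B_2$ at $v$ and an edge of $B_3$ cover at most five vertices. Hence $p=4$.
Let $W$ consist of $v$, $v'$ and their neighbors in $B_1$ and $B_2$.
If $W$ met $V(B_3)$, four vertices would contain all three types. So $|W|\le3$.
As $B_1$ and $B_2$ have at least four vertices each, $v$ and $v'$ lie on the same side in both.
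The third vertex of $W$ is then adjacent to $v$ in both graphs.
This pair and an edge of $B_3$ give all three types on at most four vertices, a contradiction.
\end{proof}

Thus $\Gamma$ is a star, with center $\gamma$, say.
We show that edges of distinct colors $\alpha,\beta\ne\gamma$ are disjoint.
Choose such edges $A,B$ with $|A\cap B|$ maximum, and suppose that $u\in A\cap B$.
Let $x\in A\setminus B$ and $y\in B\setminus A$.
The edge $(A\setminus\{x\})\cup\{y\}$ has color $\alpha$ or $\gamma$, and maximality excludes $\alpha$.
So $\{x,y\}$ is an $\alpha\gamma$-pair, and by symmetry it is a $\beta\gamma$-pair.
By Claim \ref{clm:pair}, the edge $(A\setminus\{u\})\cup\{y\}$ has color $\gamma$.
Then $\{u,y\}$ is an $\alpha\gamma$-pair inside $B$, contrary to Claim \ref{clm:pair}.

Three distinct edges with $A\triangle B\subseteq C$ intersect pairwise.
They can therefore carry at most one color other than $\gamma$, and the coloring is rainbow cancellative.
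The formula now follows from \cite[Theorem 1.2]{cy}.\qed

\section{Concluding and further problems}\label{sec:end}

Theorem \ref{thm:main} shows that neither $4/21$ nor $5/21$ is the quadratic coefficient of $\ar(n,F_4)$.
The coefficient is $0.1909015\ldots$, and it equals $\lambda_0$ unless there is a projective plane of one of the orders $48,2400,\ldots$.

The upper bound also applies to the problem of Dukes \cite{dukes}.
Let $g(n)$ be the largest size of a $2$-laminar family of subsets of an $n$-set, each with at least three points.
A largest family contains the ground set. Color each triple by the smallest member containing it.
Every member $K$ occurs as a color, because the maximal members properly inside $K$ pairwise share at most one point.
The colors on a $4$-set form a chain in which every member but the smallest contains the whole $4$-set, so there are at most two of them.
Hence $g(n)\le\ar(n,F_4)$.
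The construction of Section \ref{sec:main} works equally for $g$.
Thus Theorem \ref{thm:main} holds with $g(n)$ in place of $\ar(n,F_4)$, and the gap left in \cite{dukes} closes under the prime power conjecture.
It remains to decide whether arbitrary colorings ever do better than laminar ones.

\begin{problem}
Is $\ar(n,F_4)=g(n)$ for every $n\ge3$?
\end{problem}

\end{document}
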